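\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,bm}
\begin{document}

\title{Joint QCD resummation for jet energy profiles and jet masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We resum the energy profile of light-quark and gluon jets jointly with the jet mass. One factorization formula expresses the joint distribution through the mass distribution at a shifted moment, a universal collinear factor, and a soft factor. At next-to-next-to-leading-logarithmic (NNLL) accuracy and with full color, the soft factor requires only the leading non-global evolution. For jets of small mass we obtain the profile around the standard axis at NNLL, and at N$^3$LL in a range of radii where non-global logarithms cancel to all orders. At larger radii the profile has a $1/r^2$ tail. We calculate its coefficient through three loops and show that it equals the cusp anomalous dimension in a conformal theory. The ordinary, mass-integrated profile follows at NNLL in terms of the mass distribution.
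\end{abstract}

\maketitle

The energy profile is among the oldest measures of jet substructure, yet it has resisted precise calculation. Li, Li and Yuan \cite{LLY} introduced a jet energy function that depends on both the jet mass $M_J$ and an inner cone size $r$. They resummed its two projections: the profile with $M_J$ integrated out, and the mass distribution. Other resummations of the profile were given in \cite{early}. Complete next-to-leading-logarithmic (NLL) accuracy also requires the recoil of the axis and the non-global logarithms (NGLs) \cite{DS}. Both were included in the NLL$'$ calculation of \cite{CRW}. Reference~\cite{MW} raised the global logarithms to NNLL, keeping only the leading NGLs. Subleading NGLs are usually obtained from a two-loop evolution of arbitrarily many Wilson lines \cite{NLNG}. In this Letter we resum the dependence on $M_J$ and $r$ together, and show that the profile needs no such evolution beyond that already contained in the mass distribution.

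The joint dependence is what matters for identifying boosted heavy particles, since the profile is then examined after a selection on the mass. The closest earlier work is \cite{MRW}, which applies the mode analysis of \cite{PWZ} to thrust and the transverse momentum of a hadron in $e^+e^-$ annihilation. It reaches NNLL where that measurement is global and NLL where it is not. A single jet, in contrast, is non-global everywhere. That transverse-momentum and mass measurements share their leading NGLs was shown in \cite{BRS,CRW}. Correlations of event shapes with energy flow were introduced in \cite{BKS}, and the energy flow in the recoil jet of endpoint $B$ decays was studied in \cite{Zhao}. To our knowledge, Eqs.~(\ref{master}), (\ref{W}), (\ref{tail}) and (\ref{A3}) below are new.

We consider anti-$k_T$ jets with transverse momentum $P_T$ and radius $R\ll1$ in massless perturbative QCD. Constituent $i$ has momentum fraction $z_i$ and angular position $\bm\theta_i$ relative to the standard axis, so that $\sum_iz_i\bm\theta_i=0$ and $M_J^2=P_T^2\sum_iz_i\theta_i^2$. With $x=M_J^2/(R^2P_T^2)$ and $f=q,g$, we define
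\begin{equation}
F_f(N,b)=\int d\sigma_f\,e^{-Nx}\sum_iz_iJ_0(bP_T\theta_i),\qquad \sigma_f(N)=F_f(N,0).
\end{equation}
The mean energy fraction inside the cone $r$, for jets weighted by $e^{-Nx}$, is
\begin{equation}
\Psi_f(r;N)=\frac{P_Tr}{\sigma_f(N)}\int_0^\infty db\,J_1(bP_Tr)F_f(N,b).\label{psi}
\end{equation}
The ordinary profile corresponds to $N=0$. The inverse Laplace transform of $\sigma_f\Psi_f$ is $(d\sigma_f/dx)\Psi_f(r|M_J)$, which defines the profile at fixed mass. The relevant scales are
\begin{equation}
\mu_b=\frac{2e^{-\gamma_E}}{b},\qquad \mu_J=\frac{RP_T}{\sqrt{\bar N}},\qquad \mu_S=\frac{RP_T}{\bar N},\qquad \bar N=Ne^{\gamma_E}.
\end{equation}
We write $a=\alpha_s/4\pi$, $\beta_0=(11C_A-2n_f)/3$, $C_q=C_F$ and $C_g=C_A$. The cusp anomalous dimension is $\Gamma_f=4C_fa+\dots$. N$^k$LL accuracy means that $\ln F_f$ is known up to terms of order $a^k$ when $a$ times a large logarithm is counted as order one.

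Our central result is
\begin{equation}
F_f(N,b)=\sigma_f(N')\,\Phi_f(N',b)\,W_f,\qquad N'=\frac12\Big(N+\sqrt{N^2+b^2R^2P_T^2}\Big).\label{master}
\end{equation}
It holds up to inverse powers of $N'$, and hence whenever the mass or the inner cone is small. The collinear factor $\Phi_f$ depends only on $\mu_J$ and $\mu_b$. The soft factor is $W_f=1+O(a)$, even when the logarithms are large. The scales $\mu_J$ and $\mu_S$ in Eq.~(\ref{master}) are evaluated at $N'$.

For $N'\gg1$ the jet consists of one energetic core and soft radiation. Configurations with several energetic prongs are suppressed by $e^{-Nx}$ or by the oscillation of $J_0$. We take as input the standard factorization of the matrix elements in this limit \cite{BNRS,BRS,PWZ}, which has three parts. The production process and the energetic partons outside the jet are described by color matrices ${\cal H}_f$, which do not depend on what is measured inside. Soft radiation couples to one Wilson line for the core and one for each outside parton. By coherence, radiation at angles much smaller than $R$ sees all charges at larger angles as a single Wilson line.

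It remains to factorize the measurement. Let $\bm\vartheta_i$ be the angles relative to the momentum of the core, and let $\bm k=P_T\sum_{\rm soft}z_i\bm\vartheta_i$. Then
\begin{equation}
P_T\bm\theta_i=P_T\bm\vartheta_i-\bm k,\qquad M_J^2=M_c^2+M_s^2-\bm k^2,
\end{equation}
where $M_c^2$ and $M_s^2$ are the sums of $P_T^2z_i\vartheta_i^2$ over collinear and soft constituents. The Schwarz inequality gives $\bm k^2\le z_sM_s^2$, where $z_s\sim1/N'$ is the soft momentum fraction. Up to $O(z_s)$, the weight in $F_f$ is therefore the average over the direction of $\bm b$ of
\begin{equation}
\Big[e^{-Nx_c}\sum_{\rm coll}z_ie^{iP_T\bm b\cdot\bm\vartheta_i}\Big]\,\Big[e^{-Nx_s-i\bm b\cdot\bm k}\Big],\qquad x_{c,s}=\frac{M_{c,s}^2}{R^2P_T^2}.
\end{equation}
Inserting the first bracket into the inclusive jet function defines ${\cal J}_f(N,b)$. Inserting the second into the Wilson-line matrix element defines ${\cal S}(N,b)$. Their overlap is the eikonal jet function ${\cal E}_f(N,b)$, which has two Wilson lines and applies the second bracket at all angles. With a common rapidity regulator,
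\begin{equation}
F_f(N,b)=\frac{{\cal J}_f(N,b)}{{\cal E}_f(N,b)}\,\big\langle{\cal H}_f\otimes{\cal S}(N,b)\big\rangle.\label{fact}
\end{equation}

The subtracted collinear function ${\cal J}_f/{\cal E}_f$ is dominated by $M_c^2\lesssim b^{-2}$. By the definition of $N'$,
\begin{equation}
(N'-N)\,x_c=\frac{b^2M_c^2}{4N'}\lesssim\frac1{N'},
\end{equation}
so we may replace $N$ by $N'$ in that function. Dividing Eq.~(\ref{fact}) by the same formula for $F_f(N',0)$ gives Eq.~(\ref{master}), with
\begin{equation}
\Phi_f(N',b)=\frac{{\cal J}_f(N',b)}{{\cal J}_f(N',0)},\qquad
W_f=\frac{\langle{\cal H}_f\otimes{\cal S}(N,b)\rangle}{\langle{\cal H}_f\otimes{\cal S}(N',0)\rangle}\,\frac{{\cal E}_f(N',0)}{{\cal E}_f(N',b)}.\label{defs}
\end{equation}
Both ratios are independent of the renormalization scale. The value of $N'$ was chosen so that both soft functions cut off emissions at the jet boundary at the same scale $\mu_S$. Their only other parameter is
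\begin{equation}
\rho=N/N'=1-\mu_S^2/\mu_b^2\in[0,1].
\end{equation}
As $\rho\to1$, the emissions sensitive to $b$ move to angles much smaller than $R$. Coherence then implies that their effect cancels between ${\cal S}$ and ${\cal E}_f$, and $W_f\to1$ to all orders. Thus the soft functions in $W_f$, taken at $\mu=\mu_S$, produce no large logarithm for any $\rho$. For gluons, ${\cal J}_g$ also has a linearly polarized part of order $a$. It survives the angular average only together with a soft emission at an angle of order $R$, so we count it as an $O(a^2)$ term in $W_g$.

We now calculate the collinear factor, calling its first argument $N$. A splitting with mass $M$ has probability $2a\,P_{jf}(z)\,dz\,dM^2/M^2$. The daughter with fraction $z=1-\bar z$ lies at $P_T\theta=M\sqrt{\bar z/z}$. The energy-weighted kernels $p_f=z\sum_jP_{jf}$ are
\begin{align}
p_q&=C_F(2/\bar z-3z),\nonumber\\
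p_g&=2C_A(1/\bar z-2+3\bar z-2\bar z^2+\bar z^3)+n_f(1-3\bar z+4\bar z^2-2\bar z^3).
\end{align}
Virtual terms cancel in $\Phi_f$, leaving the weight $e^{-Nx}(J_0-1)$. Integrating its series term by term over $M^2$ gives $\Phi_f=1+a\varphi_f+O(a^2)$, with
\begin{equation}
\varphi_f(w)=-2\int_0^1dz\,p_f(z)\,{\rm Ein}(w\bar z/z),\qquad w=\frac{b^2R^2P_T^2}{4N},\label{phi}
\end{equation}
and ${\rm Ein}(y)=\int_0^ydt\,(1-e^{-t})/t$. Let $L=\ln(\mu_J^2/\mu_b^2)=\ln w+\gamma_E$. For large $w$, the pole of $p_f$ contributes $\int dz\,{\rm Ein}(w\bar z/z)/\bar z\to L^2/2+3\zeta_2/2$. In the other terms we use ${\rm Ein}(y)\to\ln y+\gamma_E$ and $\int dz\,\bar z^k\ln(\bar z/z)=H_k/(k+1)$, where $H_k$ is a harmonic number. The limit is
\begin{align}
\varphi_q^\infty(L)&=C_F(-2L^2+3L-3-6\zeta_2),\nonumber\\
\varphi_g^\infty(L)&=-2C_AL^2+\beta_0L-\Big(\frac{23}6+6\zeta_2\Big)C_A+\frac56n_f.\label{phiinf}
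\end{align}

To resum $L$, we take the light-cone axis along the detected particle. Then $M_c^2=QK^--K_T^2$, where $K$ is the total collinear momentum and $Q=K^+$. For $\mu_b\ll\mu_J$ the term $K_T^2$ is negligible in the exponent. The mass weight becomes $\exp(-e^{-\gamma_E}K^-/\nu)$ with $\nu Q=\mu_J^2$, which is the exponential rapidity regulator \cite{LNZ}. The analogous identification for incoming partons is known \cite{LWZ}. Consequently ${\cal J}_f$ is the product of the jet and soft functions of the back-to-back energy-energy correlation \cite{EEC,LNZ}. At $\mu=\mu_b$ this product is $K_f\,e^{-d_fL}$. Here $K_f$ is the product of the nonlogarithmic terms of the two functions, and
\begin{equation}
d_f=d_2a^2+\dots,\qquad d_2=C_f\Big[\Big(\frac{808}{27}-28\zeta_3\Big)C_A-\frac{112}{27}n_f\Big],
\end{equation}
is the Collins-Soper kernel. The ultraviolet renormalization of ${\cal J}_f$ does not depend on $b$, so it obeys the equation of the inclusive jet function, $d\ln{\cal J}_f/d\ln\mu=2\Gamma_f\ln(\mu^2/\mu_J^2)+\gamma_f$. Denoting the value of ${\cal J}_f(N,0)$ at $\mu=\mu_J$ by $j_f$, we obtain
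\begin{equation}
\Phi_f=\frac{K_f(\mu_b)}{j_f(\mu_J)}\exp\bigg\{-d_f(\mu_b)L-\int_{\mu_b}^{\mu_J}\frac{d\mu}{\mu}\Big[2\Gamma_f(\mu)\ln\frac{\mu_J^2}{\mu^2}-\gamma_f(\mu)\Big]\bigg\}\label{core}
\end{equation}
for $\mu_b\ll\mu_J$. Each argument denotes the scale of the coupling. Besides $d_2$ and the three-loop cusp and beta functions, NNLL accuracy requires \cite{EEC,LNZ,jet}
\begin{align}
K_q&=1+aC_F(4-10\zeta_2),& K_g&=1+a\big[(\tfrac{65}{18}-10\zeta_2)C_A-\tfrac5{18}n_f\big],\nonumber\\
j_q&=1+aC_F(7-4\zeta_2),& j_g&=1+a\big[(\tfrac{67}9-4\zeta_2)C_A-\tfrac{10}9n_f\big],
\end{align}
and
\begin{align}
\gamma_q&=6C_Fa+C_F\big[(\tfrac{146}9-80\zeta_3)C_A+(3-24\zeta_2+48\zeta_3)C_F+(\tfrac{121}9+4\zeta_2)\beta_0\big]a^2,\nonumber\\
\gamma_g&=2\beta_0a+\big[(\tfrac{182}9-32\zeta_3)C_A^2+(\tfrac{94}9-4\zeta_2)C_A\beta_0+2\beta_1\big]a^2,
\end{align}
with $\beta_1=\frac{34}3C_A^2-\frac{10}3C_An_f-2C_Fn_f$. The expansion of Eq.~(\ref{core}) reproduces Eq.~(\ref{phiinf}), including both constants.

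To cover all $b$, replace $\mu_b^{-2}$ by $\mu_b^{-2}+\mu_J^{-2}$ in Eq.~(\ref{core}), so that $L$ becomes $L_*=\ln(1+e^L)$. Then multiply by $\exp\{a(\mu_J)[\varphi_f(w)-\varphi_f^\infty(L_*)]\}$. The result agrees with Eq.~(\ref{phi}) through $O(a)$ for $w\lesssim1$, and with Eq.~(\ref{core}) up to powers for $w\gg1$. It is therefore NNLL accurate throughout.

We turn to the soft factor. Evolve ${\cal H}_f$ down to $\mu_S$ and expand the soft functions in Eq.~(\ref{defs}). Both begin with the unit matrix. Hence $W_f-1$ is the difference of their one-loop terms, averaged with the normalized ${\cal H}_f(\mu_S)$, up to $O(a^2)$. Hard corrections, two-loop evolution and deformations of the jet by energetic neighbors change this normalized ensemble at order $a$. They change $W_f$ only at order $a^2$. At NNLL it is thus enough to use the leading-logarithmic ensemble of strongly ordered gluons outside a circular jet.

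Represent directions by complex numbers $\xi=(\vartheta_x+i\vartheta_y)/R$, with the core at the origin and the outside partons at $|\xi_i|>1$. A soft gluon is emitted with probability $8a\,{\bf I}^\dagger\!\cdot{\bf I}\,(dk_T/k_T)(d|\xi|/|\xi|)(d\phi/2\pi)$. Inside the jet the eikonal current is
\begin{equation}
{\bf I}={\bf T}_f+\sum_i\frac{\xi\,{\bf T}_i}{\xi-\xi_i}={\bf T}_f-\sum_{n\ge1}\xi^n{\bf Q}_n,\qquad {\bf Q}_n=\sum_i{\bf T}_i\,\xi_i^{-n}.
\end{equation}
Different $n$ do not interfere after the azimuthal integration. Writing $\xi$ for the modulus from now on, we find the mean density
\begin{equation}
h(\xi)=C_f+\sum_{n\ge1}c_n(\tau)\,\xi^{2n},\qquad c_n=\langle{\bf Q}_n^\dagger\!\cdot{\bf Q}_n\rangle,\qquad \tau=4C_A\int_{\mu_S}^{RP_T}\frac{d\mu}{\mu}\,a(\mu).\label{h}
\end{equation}
The color multipole moments $c_n$ are nonnegative, because the ensemble is a sum of amplitudes times their conjugates. The leading non-global factor $S_{\rm NG}$ arises from vetoing the excess $h-C_f$, so
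\begin{equation}
\sum_n\frac{c_n}{n}=-C_A\frac{d\ln S_{\rm NG}}{d\tau}.\label{sumrule}
\end{equation}

One gluon contributes $x_s=k_T\xi/(RP_T)$. Rescaling $k_T$ to $t=N'x_s$, we need only
\begin{equation}
\int_0^\infty\frac{dt}{t}\Big[e^{-t}-e^{-pt}J_0\Big(\frac{2t\sqrt{1-\rho}}{\xi}\Big)\Big]=\ln\frac{p+\sqrt{p^2+4(1-\rho)/\xi^2}}{2}\equiv\ell_p(\xi),
\end{equation}
with $p=\rho$ for ${\cal S}$ and $p=1$ for ${\cal E}_f$. This gives
\begin{equation}
W_f-1=8a\int_0^\infty\frac{d\xi}{\xi}\big[C_f\,\ell_1(\xi)-\Theta(1-\xi)\,h(\xi)\,\ell_\rho(\xi)\big].
\end{equation}
The equation $\ell_p=-\ln u$ is solved by $\xi^2=(1-\rho)u^2/(1-pu)$, and $\ell_\rho(1)=\ell_1(\infty)=0$. Exchanging the order of integration, the term proportional to $C_f$ becomes $4aC_f\int_0^1(du/u)\ln[(1-\rho u)/(1-u)]$. Therefore
\begin{equation}
W_f=1+a(\mu_S)\bigg\{4C_f\big[\zeta_2-{\rm Li}_2(\rho)\big]-8\sum_{n\ge1}c_n(\tau)\int_0^1d\xi\,\xi^{2n-1}\ell_\rho(\xi)\bigg\}+O(a^2).\label{W}
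\end{equation}
This holds to all orders in $\tau$ and for any number of colors. Since $0\le\ell_\rho\le-\ln\xi$, Eq.~(\ref{sumrule}) confines the non-global term in the braces between $2C_A\,d\ln S_{\rm NG}/d\tau$ and zero. It is thus bounded by a function that is already known at finite $N_c$ \cite{HHU}.

The first two orders of $c_n$ can be found in closed form. By non-Abelian exponentiation \cite{web} they involve only connected correlations of two and three gluons, each with a single color factor. It suffices to take a quark jet at large $N_c$. In the inverted complex plane $\eta$, the outside region is the unit disk and the initial dipole is $(\infty,0)$. Then $c_n=C_fv_{\infty0}(\tau)$, with initial values $v_{ij}=|\eta_i^n-\eta_j^n|^2$ and $v_{\infty j}=|\eta_j|^{2n}$. Differentiating the equation of \cite{BMS} for the no-emission probabilities $G_{ij}$ with respect to a source gives
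\begin{equation}
\partial_\tau v_{ij}=\int_{|\eta|<1}\frac{d^2\eta}{2\pi}\,\frac{|\eta_i-\eta_j|^2}{|\eta_i-\eta|^2|\eta-\eta_j|^2}\,\frac{G_{i\eta}G_{\eta j}}{G_{ij}}\,(v_{i\eta}+v_{\eta j}-v_{ij}).
\end{equation}
Set $t=|\eta|^2$. For the initial dipole, to first order in $\tau$, the ratio of $G$'s is $1+\tau\ln(1-t)$ and the last factor is $2t^n+\tau X_n(t)$, where
\begin{equation}
X_n(t)=\int_t^1dt'\Big(1+\frac t{t'}\Big)\frac{t'^n-t^n}{t'-t}-\frac1n.
\end{equation}
Here we used that the azimuthal average of ${\rm Re}[(\eta'^n-\eta^n)\bar\eta'^n]/|\eta'-\eta|^2$ is $\Theta(t'-t)(t'^n-t^n)/(t'-t)$. The remaining integrals are $\int_0^1dt\,t^{n-1}\ln(1-t)=-H_n/n$ and $\int_0^1dt\,X_n/(2t)=H_{n-1}/n$. Hence
\begin{equation}
c_n=C_f\Big[\frac\tau n-\frac{\tau^2}{2n^2}+O(\tau^3)\Big].\label{cn}
\end{equation}
As a check, Eq.~(\ref{sumrule}) with $C_f=C_A/2$ yields $\ln S_{\rm NG}=-\pi^2\tau^2/24+\zeta_3\tau^3/12$, in agreement with \cite{DS,SZ}.

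We can now state the accuracy of the profile. For $N\gg1$ and $r\gtrsim R/N$, Eq.~(\ref{psi}) probes $N'/N=O(1)$. The NNLL term of $\ln\sigma_f$ has the form $a\,g(a\ln N)$ and changes by only $O(a^2)$ over this range. The known NLL mass distribution \cite{mass} therefore suffices to give $\Psi_f(r;N)$ at NNLL. The same argument applies to the Laplace inversion that gives $\Psi_f(r|M_J)$. For $r\gg R/N$ one has $N'=N$ and $W_f=1$ up to powers, so $\sigma_f$ cancels in Eq.~(\ref{psi}) and all NGLs cancel with it. In the range $R/N\ll r\ll R/\sqrt N$, the profile is then the transform of Eq.~(\ref{core}) alone. It reaches N$^3$LL there, since $K_f$, $j_f$, $d_f$ and $\gamma_f$ are known to three loops \cite{EEC,LNZ,jet} and $\Gamma_f$ to four \cite{cusp}.

For the ordinary profile we set $N=0$, so that $\rho=0$, $\mu_S=\mu_b$ and $N'=N_b\equiv bRP_T/2$. With $\sigma$ the inclusive jet cross section, the NNLL result is
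\begin{equation}
\Psi(r)=\frac{P_Tr}{\sigma}\sum_f\int_0^\infty db\,J_1(bP_Tr)\,\sigma_f(N_b)\,\Phi_f(N_b,b)\Big[1+a(\mu_b)\Big(4\zeta_2C_f-2\sum_n\frac{c_n}{n^2}\Big)\Big].\label{ord}
\end{equation}
Here $\sigma_f(N_b)$ is needed at NNLL. The subleading NGLs of the profile differ from those of the mass only by the last term, which begins as $aC_f(-2\zeta_3\tau+\zeta_4\tau^2)$.

Equation~(\ref{ord}) can be tested at one loop, where the normalized mass moment is $1-2a\int dz\,p_f\,{\rm Ein}(N_bz\bar z)$. At large $N_b$ it has the logarithms of Eq.~(\ref{phiinf}), with $L=\ln\bar N_b$. Its constants are $(2\zeta_2-6)C_F$ for quarks and $(2\zeta_2-\frac{67}9)C_A+\frac{13}9n_f$ for gluons. The terms in $\zeta_2$ cancel among the three factors. With $l=\ln(R/r)$ we find
\begin{equation}
\Psi_q=1+aC_F(-4l^2+6l-9),\qquad \Psi_g=1+a\Big(-4C_Al^2+2\beta_0l-\frac{203}{18}C_A+\frac{41}{18}n_f\Big).
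\end{equation}
These are the small-$r$ limits of the fixed-order profiles in Eq.~(2.15) of \cite{CRW}.

Finally we consider $N\gg1$ and $r\gg R/\sqrt N$. The energy outside the inner cone is then small, and we calculate it directly. We shall show that, with $\xi=r/R$,
\begin{equation}
N\xi^2\frac{d\Psi_f(r;N)}{d\ln r}=2{\cal A}_f(\mu_S/\xi)+8a(\mu_S)\sum_nc_n\xi^{2n}+\dots,\label{tail}
\end{equation}
where
\begin{equation}
{\cal A}_f=\Gamma_f+2\beta_0C_f\Big[\Big(\frac{1177}{27}+\frac{20}3\zeta_2-36\zeta_3\Big)C_A-\Big(\frac{157}{27}+\frac83\zeta_2\Big)n_f\Big]a^3+O(a^4).\label{A3}
\end{equation}
The dots denote inverse powers of $N\xi^2$, and terms of order $a^2$ that vanish as a power of $\xi$ for $\xi\to0$.

A particle at angle $r$ has $z\le x/\xi^2\sim1/(N\xi^2)$, so it is necessarily soft. The left side of Eq.~(\ref{tail}) is the mean contribution to $Nx$ per unit $\ln r$. For one emission it equals $8a\,h(\xi)\int dt\,e^{-t}$, which gives the second term. For $\xi\ll1$, coherence reduces the sources to two Wilson lines. The logarithm of their matrix element is an integral over connected clusters of partons, or webs \cite{web}, with a boost-invariant measure $d{\cal W}$. All webs cancel in the normalized profile except the one containing the detected particle.

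Let this web have momentum $K^\pm=m_Te^{\pm Y}$. Let its partons have rapidities $y_i$ along the jet and fractions $\omega_i=k_i^-/K^-$. If parton $i$ is at angle $r$, the web contributes $P_Tr\kappa_i$ to $M_J^2$, with $\kappa_i=m_Te^{y_i-Y}$, and the parton supplies the share $\omega_i$. We define
\begin{equation}
2A_E(\kappa)=\int\frac{d{\cal W}}{dY}\sum_i\omega_i\,\delta\Big(\ln\frac{\kappa_i}{\kappa}\Big),\qquad 2A_0(\kappa)=\int\frac{d{\cal W}}{dY}\,\delta\Big(\ln\frac{m_T}{\kappa}\Big).
\end{equation}
Boost invariance lets us fix $Y$ in place of $y_i$. Writing $t$ for the contribution of the web to $Nx$, we obtain the first term of Eq.~(\ref{tail}), with
\begin{equation}
{\cal A}_f(\mu)=\int_0^\infty dt\,e^{-t}A_E(te^{\gamma_E}\mu)=\Big[1+\frac{\zeta_2}2D^2+\dots\Big]A_E(\mu),\qquad D=\frac{d}{d\ln\mu}.\label{smear}
\end{equation}
The function $A_0$ is a soft coupling of Catani, de Florian and Grazzini. They showed that it equals $\Gamma_f$ to all orders when the beta function vanishes, and that in QCD
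\begin{equation}
A_0=\Gamma_f+(2\beta_0d_2-8\zeta_2\beta_0^2C_f)\,a^3+O(a^4);\label{A0}
\end{equation}
see Eqs.~(21) and (31) of \cite{CFG}. Since $\sum_i\omega_i=1$,
\begin{equation}
A_E-A_0=\frac12DB,\qquad B(\mu)=\int\frac{d{\cal W}}{dY}\sum_i\omega_i\big[\Theta(\mu-\kappa_i)-\Theta(\mu-m_T)\big].\label{B}
\end{equation}
The weight in $B$ is infrared and collinear safe. It vanishes for a single parton, and for $m_T\to0$ or $\infty$ at fixed $y_i-Y$. Webs have no rapidity subdivergences, so $B=B_2a^2(\mu)+\dots$ has finite coefficients. In a conformal theory $D$ annihilates every such series. Equations~(\ref{smear}) and (\ref{B}) then give ${\cal A}_f=\Gamma_f$ to all orders.

In QCD the three-loop term requires only $B_2$, which is a tree-level integral in four dimensions. Let one of two partons carry the fractions $\alpha$ of $K^+$ and $\beta$ of $K^-$, with $\alpha>\beta$. Define $\bar\alpha=1-\alpha$, $\bar\beta=1-\beta$, $U=\alpha\bar\beta$, $V=\bar\alpha\beta$ and $Z=1-U-V$. With $\phi$ the relative azimuth, $\chi=K^2/m_T^2=U+V-2\sqrt{UV}\cos\phi$. The correlated double-soft matrix element \cite{CG}, times its phase space, is
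\begin{align}
d{\cal W}_2&=8a^2C_f\,\frac{dm_T}{m_T}\,dY\,d\alpha\,d\beta\,\frac{d\phi}{2\pi}\,{\cal M},\nonumber\\
{\cal M}&=C_A\Big[\frac{2(U-V)^2}{\chi^2}-\frac4\chi+\frac{1+Z}{UV}\Big(\frac{U+V}{\chi}-1\Big)\Big]+2n_f\Big[\frac1\chi-\frac{(U-V)^2}{\chi^2}\Big].
\end{align}
The azimuthal averages of $1/\chi$ and $1/\chi^2$ are $1/(U-V)$ and $(U+V)/(U-V)^3$, with $U-V=\alpha-\beta$. Thus
\begin{equation}
\int\frac{d\phi}{2\pi}{\cal M}=\frac{2}{\alpha-\beta}\Big[C_A(1+Z)\frac{1-U}{U}+n_fZ\Big].\label{avg}
\end{equation}
At $\alpha=\beta$ the bracket reduces to the sum of the gluon splitting functions, as it must. The $m_T$ integral in Eq.~(\ref{B}) produces
\begin{equation}
\sum_i\omega_i(Y-y_i)=\frac\beta2\ln\frac\beta\alpha+\frac{\bar\beta}2\ln\frac{\bar\beta}{\bar\alpha}.
\end{equation}
The map $(\alpha,\beta)\to(\bar\beta,\bar\alpha)$ preserves Eq.~(\ref{avg}) and the integration region. Applying it to the second term turns this weight into $\frac12(\alpha-\beta)\ln(\alpha/\beta)$. Hence
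\begin{equation}
B_2=8C_f\int_0^1d\alpha\int_0^\alpha d\beta\,\ln\frac\alpha\beta\,\Big[C_A\Big(\frac1{\alpha\bar\beta}+\frac1\alpha+\frac1{\bar\beta}-3-Z\Big)+n_fZ\Big].
\end{equation}
A monomial $\alpha^j\beta^k$ in the bracket integrates to $1/[(k+1)^2(j+k+2)]$. The five terms multiplying $C_A$ therefore give $\zeta_3$, $1$, $\zeta_2-1$, $-3/2$ and $-5/24$, so that
\begin{equation}
B_2=C_f\Big[\Big(8\zeta_3+8\zeta_2-\frac{41}3\Big)C_A+\frac53n_f\Big].
\end{equation}
The same integral occurs when the two-loop anomalous dimension of angularities is expanded around thrust \cite{ang}. Using $Da=-2\beta_0a^2+\dots$, Eqs.~(\ref{smear})--(\ref{B}) combine to ${\cal A}_f=\Gamma_f+2\beta_0(d_2-B_2+4\zeta_2\beta_0C_f)a^3$, which is Eq.~(\ref{A3}).

The Laplace transform can be inverted exactly in this region. For $M_J/P_T\ll r\ll R$,
\begin{equation}
\frac{d\sigma_f}{dM_J^2}\,\frac{d\Psi_f(r|M_J)}{d\ln r}=\frac{2}{P_T^2r^2}\int_0^{M_J^2}dM^2\,\frac{d\sigma_f}{dM^2}\,A_E\Big(\frac{M_J^2-M^2}{P_Tr}\Big),
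\end{equation}
with $A_E=A_0-2\beta_0B_2a^3+O(a^4)$. The tail of the profile at fixed mass is thus determined by the mass distribution and a single effective charge.

In conclusion, we have resummed the jet energy function in both of its arguments, for the standard axis and without grooming. For quark and gluon jets of small mass the profile is obtained at NNLL, at N$^3$LL for $R/N\ll r\ll R/\sqrt N$, and through three loops in its tail. For the mass-integrated profile, Eq.~(\ref{ord}) reduces the subleading NGLs omitted in \cite{CRW,MW} to those of the jet mass. In that case, and more generally for $r\ll R/N$, the NNLL mass distribution is an input that we have not computed. Values of $c_n$ beyond Eq.~(\ref{cn}) must be taken from the leading non-global evolution. Extending N$^3$LL accuracy to $r\sim R/\sqrt N$ would require $\Phi_f$ at two loops. All results hold at leading power and for scales well above $\Lambda_{\rm QCD}$. A comparison with data, which also needs hadronization and underlying-event corrections, is left to future work.

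\end{document}
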